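\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\M}{{\rm M}}
\newcommand{\OO}{{\cal O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bR}{{\boldsymbol R}}
\newcommand{\bT}{{\boldsymbol T}}
\newcommand{\brho}{{\boldsymbol \rho}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\oT}{\overline{T}}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\sub}[2]{\medskip #1. {\em #2.}}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{pf}{\noindent{\em Proof.}\ }{$\;\;\Box$\par\medskip}

\title{\bf On orthonormal frames and the universal deformations for
${\rm SL}_2$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\footnote[0]{Key words and phrases: Universal deformation,
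Pseudo-representation, Character scheme, Gram--Schmidt process}

{\small{\bf Abstract.} Morishita, Takakura, Terashima and Ueki proved that an
absolutely irreducible $\SL_2$-representation of a finitely generated group, over
a perfect field of characteristic different from $2$, has a universal deformation.
They identified its ring with the universal deformation ring of the trace and
described it by the character scheme. We give a short, self-contained proof of
these theorems. First we show that two elements of the group algebra which,
together with $1$, are orthonormal for the trace form turn a pseudo-representation
into a representation by an explicit formula. We then produce such elements by the
Gram--Schmidt process, and the formula gives the universal deformation. Finally we
deduce the description by the character scheme from the flatness of completion.}

\head{Introduction}

Arithmetic topology treats knot groups as counterparts of Galois groups. From this
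point of view, Morishita, Takakura, Terashima and Ueki [14] carried Mazur's
deformation theory [13] over to finitely generated groups $\Pi$. Let $\OO$ be a
complete discrete valuation ring with perfect residue field $k$ of characteristic
different from $2$, and let $\orho : \Pi \to \SL_2(k)$ be absolutely irreducible.
Their main theorem ([14, Theorem 2.2.2]) says that $\orho$ has a universal
deformation
$$ \brho : \Pi \longrightarrow \SL_2(\bR), $$
and that $\bR$ is the universal deformation ring of the pseudo-representation
$\tr\orho$. For algebraically closed $k$, they also identify $\bR \otimes_\OO k$
with the completed local ring of the character scheme at $\orho$
([14, Theorem 3.2.1]). Their proof rests on three substantial results: Carayol's
theorem that the trace determines a deformation [4], Nyssen's theorem that a
deformation of the trace is again a trace [16], and the comparison of the skein and
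character schemes due to Saito [18] and Nakamoto [15].

In this paper one elementary statement, Theorem 1.2.3, does the work of all three.
For a pseudo-representation $T$, call elements $u,v$ of the group algebra a
{\em frame} if $1,u,v$ are orthonormal for the form $\frac12 T(xy)$. Then
$$ g \longmapsto \frac12 \begin{pmatrix}
T(g)+T(gu) & T(gv)+T(gvu)\\ T(gv)-T(gvu) & T(g)-T(gu) \end{pmatrix} $$
is a representation with trace $T$, and over a local ring it is the only one up to
conjugation. The reason is that an element orthogonal to $1,u,v,vu$ anticommutes
with $u$, $v$ and $vu$, and so must vanish. A frame for the universal
pseudo-representation is obtained by the Gram--Schmidt process.

Let us indicate what is borrowed and what is different. The existence of a
universal deformation follows from Schlessinger's criterion as in [13], and there
are direct constructions by Faltings ([8, \S 2.6]) and by de Smit and Lenstra [9].
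To identify the ring with that of $\tr \orho$, one needs in addition that every
deformation of $\tr\orho$ is a trace. The usual proofs of this ([16], [17], [5],
and [2, \S 2] in dimension $2$) study a quotient of the group algebra modulo its
radical and lift idempotents. We use the same quotient, but need neither step.
The idea of recovering a matrix from its traces against four fixed elements is
found in Saito [18] and in Brumfiel and Hilden [3] (cf.\ [6, \S 1]), who use
$1,a,b,ab$ with $a,b\in\Pi$. In Saito's approach one inverts a Gram matrix and
must then derive multiplicativity from the trace relations
(cf.\ [12, Theorem 3.1]). With a frame there is nothing to invert, and
multiplicativity takes a few lines. Our $u$ plays the role of complex conjugation
in Wiles's construction [20]. The anticommutation argument is classical for
quaternion algebras, where it serves to prove Frobenius's theorem on real division
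algebras; see also [10, Proposition 2.5]. Thus the theorems are known, and what we
offer is the proof.

The paper has three sections. Section 1 introduces frames and proves the formula
above. Section 2 constructs the universal deformation and proves
[14, Theorem 2.2.2] as our Theorem 2.2.2. Section 3 proves [14, Theorem 3.2.1] as
our Corollary 3.2.2. The arguments do not require $k$ to be perfect or
algebraically closed, or $\OO$ to be a discrete valuation ring. Apart from linear
algebra and basic commutative algebra, they use only the following textbook facts.
\begin{itemize}
\item[(F1)] (Burnside; [11, XVII, \S 3].) The image of an absolutely irreducible
representation $\Pi\to\SL_2(k)$ spans $\M_2(k)$ over $k$.
\item[(F2)] (Hensel.) In a complete local ring $R$ with $2\in R^\times$, every
element of $1+\m_R$ has a square root in $1+\m_R$.
\item[(F3)] ([1, Chapter 10].) The completion $\widehat C$ of a Noetherian ring $C$
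at a maximal ideal $\m$ is a complete Noetherian local ring with maximal ideal
$\m\widehat C$. It is flat over $C$, it satisfies
$\widehat C/\m^n\widehat C=C/\m^n$, and its formation commutes with quotients
of $C$.
\end{itemize}

\noindent{\bf Notation.} Throughout, $\Pi$ is a finitely generated group. The
maximal ideal of a local ring $R$ is written $\m_R$, and ``complete'' means
$\m_R$-adically complete and separated. Functions and representations on $\Pi$ are
extended linearly to the group algebra. In an algebra, a scalar stands for that
multiple of the identity.

\head{1. Pseudo-representations and their frames}

In this section $R$ is a commutative ring in which $2$ is invertible. In
Subsection 1.1, we rewrite the main axiom of a pseudo-representation as an identity
in an algebra. In Subsection 1.2, we use this identity to find the representations
with a given trace.

\sub{1.1}{Pseudo-$\SL_2$-representations} Following [19] and [14], a
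{\em pseudo-$\SL_2$-representation} over $R$ is a function $T:\Pi\to R$ such that,
for all $x,y,z\in\Pi$,
\begin{itemize}
\item[(P1)] $T(1)=2$,
\item[(P2)] $T(xy)=T(yx)$,
\item[(P3)] $T(x)T(y)T(z)+T(xyz)+T(xzy)$\\
$=T(xy)T(z)+T(yz)T(x)+T(xz)T(y)$,
\item[(P4)] $T(x)^2-T(x^2)=2$.
\end{itemize}
Being multilinear, (P2) and (P3) then hold for all $x,y,z\in R[\Pi]$.

For $X,Y\in\M_2(R)$ we have
$$ 2\det X=\tr(X)^2-\tr(X^2), \leqno{(1.1.1)} $$
and so the polarized Cayley--Hamilton identity reads
$$ XY+YX=\tr(X)Y+\tr(Y)X+\tr(XY)-\tr(X)\tr(Y). \leqno{(1.1.2)} $$
Multiplying (1.1.2) by a third matrix and taking traces gives (P3), and (1.1.1)
gives (P4). Hence the trace of a representation $\Pi\to\SL_2(R)$ is a
pseudo-$\SL_2$-representation.

Conversely, let $T$ be any pseudo-$\SL_2$-representation, and put
$$ N_T:=\{x\in R[\Pi] \mid T(xz)=0 \mbox{ for all } z\in R[\Pi]\}. $$
By (P2) this is a two-sided ideal, and $T$ descends to the algebra
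$H_T:=R[\Pi]/N_T$.

\begin{stmt}{Lemma 1.1.3}
For all $x,y\in H_T$ we have
$$ xy+yx=T(x)y+T(y)x+T(xy)-T(x)T(y). $$
In particular, $xy+yx=T(xy)$ if $T(x)=T(y)=0$.
\end{stmt}

\begin{pf}
Lift $x,y$ to $R[\Pi]$ and let $w$ be the difference of the two sides. Since
$T(xzy)=T(yxz)$, the axiom (P3) says that $T(wz)=0$ for all $z$. So $w\in N_T$.
\end{pf}

\sub{1.2}{Frames and representations} Consider the matrices
$$ U:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
   V:=\begin{pmatrix}0&1\\1&0\end{pmatrix}. $$
They satisfy $U^2=V^2=1$ and $UV=-VU$. The matrices $1,U,V,UV$ form a basis of
$\M_2(R)$, and comparing entries shows that every $X\in \M_2(R)$ has the expansion
$$ X=\tfrac12\{\tr(X)+\tr(XU)\,U+\tr(XV)\,V+\tr(XVU)\,UV\}. \leqno{(1.2.1)} $$

A {\em frame} of a pseudo-$\SL_2$-representation $T$ over $R$ is a pair
$u,v\in R[\Pi]$ such that
$$ T(u)=T(v)=T(uv)=0,\qquad T(u^2)=T(v^2)=2. $$
Equivalently, $1,u,v$ are orthonormal for the symmetric bilinear form
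$\langle x,y\rangle:=\frac12T(xy)$. Given a frame, we imitate (1.2.1) and define a
linear map $\rho_T:R[\Pi]\to\M_2(R)$ by
$$ \rho_T(x):=\tfrac12\{T(x)+T(xu)\,U+T(xv)\,V+T(xvu)\,UV\}. \leqno{(1.2.2)} $$
This is the matrix displayed in the Introduction. A ring homomorphism
$\psi:R\to R'$ carries $(u,v)$ to a frame $(\psi(u),\psi(v))$ of $\psi\circ T$,
and for this frame $\rho_{\psi\circ T}=\psi\circ\rho_T$ on $\Pi$.

\begin{stmt}{Theorem 1.2.3}
Let $T$ be a pseudo-$\SL_2$-representation over $R$ with a frame $(u,v)$.

{\rm (1)} The map $\rho_T$ restricts to a representation $\Pi\to\SL_2(R)$ with
trace $T$.

{\rm (2)} Suppose that $R$ is local, and let $\rho:\Pi\to\SL_2(R)$ be a
representation with trace $T$. Then $P^{-1}\rho P=\rho_T$ for some
$P\in\GL_2(R)$. If $\rho(u)\equiv U$ and $\rho(v)\equiv V$ modulo $\m_R$, one can
take $P\equiv1$ modulo $\m_R$.
\end{stmt}

\begin{pf}
(1) By Lemma 1.1.3, we have $u^2=v^2=1$ and $uv=-vu$ in $H_T$. So $1,u,v,uv$
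multiply in the same way as the basis $1,U,V,UV$, and there is an $R$-algebra
homomorphism
$$ \phi:\M_2(R)\longrightarrow H_T,\qquad \phi(U)=u,\quad \phi(V)=v. $$
We have $T\circ\phi=\tr$, since this holds on the basis. The map $\rho_T$ vanishes
on $N_T$, so we may regard it as a map on $H_T$, and (1.2.1) shows that
$\rho_T\circ\phi$ is the identity.

Let $z\in H_T$ with $\rho_T(z)=0$, that is,
$$ T(z)=T(zu)=T(zv)=T(zvu)=0. $$
As $T(u)=T(v)=T(vu)=0$, Lemma 1.1.3 shows that $z$ anticommutes with $u$, $v$ and
$vu$. But an element which anticommutes with $u$ and $v$ commutes with $vu$. Hence
$2zvu=0$, and $z=0$ because $2$, $u$ and $v$ are units.

Therefore $\rho_T$ is injective on $H_T$, and so it is the inverse of $\phi$. In
particular it is an algebra homomorphism with trace $T$. By (1.1.1) and (P4),
$\det\rho_T(g)=1$ for all $g\in\Pi$.

(2) Put $U':=\rho(u)$ and $V':=\rho(v)$. By (1.1.2), we have $U'^2=V'^2=1$ and
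$U'V'=-V'U'$. The matrix $\frac12(1+U')$ has trace $1$, so one of its columns,
say $e$, is non-zero modulo $\m_R$. We have
$$ U'e=e,\qquad U'(V'e)=-V'e. $$
Modulo $\m_R$, the vectors $e$ and $V'e$ are thus eigenvectors with distinct
eigenvalues. Hence the matrix $P$ with columns $e,V'e$ is invertible, and
$P^{-1}U'P=U$, $P^{-1}V'P=V$. Applying (1.2.1) to $X=P^{-1}\rho(x)P$ now gives
$X=\rho_T(x)$. If $U'\equiv U$ and $V'\equiv V$, take for $e$ the first column of
$\frac12(1+U')$. Then $P\equiv1$.
\end{pf}

\head{2. The universal deformation}

From now on $k$ is any field of characteristic different from $2$, and $\OO$ is any
complete Noetherian local ring with residue field $k$. The case $\OO=k$ is allowed.
Let ${\cal C}$ be the category of complete local $\OO$-algebras with residue
field $k$, not necessarily Noetherian, with local $\OO$-algebra homomorphisms as
morphisms. In Subsection 2.1, we construct the universal deformation of a
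pseudo-$\SL_2$-representation. In Subsection 2.2, we equip it with a frame and
obtain the main theorem.

\sub{2.1}{Deformations of a pseudo-$\SL_2$-representation} Let $C=C_\OO$ be the
commutative $\OO$-algebra with generators $t(g)$ $(g\in\Pi)$ and with the relations
(P1)--(P4) for the function $t$. For a commutative $\OO$-algebra $R$, the
pseudo-$\SL_2$-representations over $R$ are the same thing as the $\OO$-algebra
homomorphisms $C\to R$. The next lemma is proved by the classical device of sorting
words (cf.\ [7, Proposition 1.4.1]).

\begin{stmt}{Lemma 2.1.1}
The $\OO$-algebra $C$ is finitely generated, and hence Noetherian.
\end{stmt}

\begin{pf}
Let $g_1,\dots,g_s$ generate $\Pi$ as a monoid, and let $C'\subset C$ be the
subalgebra generated by all $t(g_i)$ and $t(g_ig_j)$. By Lemma 1.1.3, in $H_t$ we
have
$$ g_ig_j+g_jg_i\in C'+C'g_i+C'g_j. $$
Modulo $C'$-linear combinations of shorter words, we may therefore interchange two
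adjacent letters of a word at the cost of a sign, and a word with two equal
adjacent letters is zero. By induction on the length, every word is a $C'$-linear
combination of the $2^s$ words $g_{i_1}\cdots g_{i_r}$ with $i_1<\dots<i_r$.
Applying $t$, we see that their $2^s$ values generate $C$ over $C'$.
\end{pf}

Let $\oT$ be a pseudo-$\SL_2$-representation over $k$. A {\em deformation} of $\oT$
is a pair $(R,T)$, where $R\in{\cal C}$ and $T$ is a pseudo-$\SL_2$-representation
over $R$ which reduces to $\oT$. Let $\m$ be the kernel of the surjection $C\to k$
given by $\oT$. We set
$$ \bR:=\varprojlim_n\, C/\m^n $$
and let $\bT:\Pi\to\bR$ be the image of $t$. By Lemma 2.1.1 and (F3), $\bR$ is a
Noetherian object of ${\cal C}$, and $(\bR,\bT)$ is a deformation of $\oT$.

\begin{stmt}{Theorem 2.1.2}
The deformation $(\bR,\bT)$ is universal: for every deformation $(R,T)$ of $\oT$,
there is exactly one morphism $\psi:\bR\to R$ in ${\cal C}$ with $\psi\circ\bT=T$.
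\end{stmt}

\begin{pf}
The homomorphism $C\to R$ given by $T$ sends $\m$ into $\m_R$. As $R$ is complete,
it extends to a morphism $\bR\to R$. The extension is unique, since local
homomorphisms are continuous and the image of $C$ is dense in $\bR$.
\end{pf}

Thus $\bR$ is the ring denoted by $\bR_{\oT}$ in [14], which is characterized by
this universal property.

\sub{2.2}{Deformations of a representation} For the rest of the paper, fix an
absolutely irreducible representation $\orho:\Pi\to\SL_2(k)$, and let $(\bR,\bT)$
be the universal deformation of $\oT:=\tr\orho$. A {\em deformation} of $\orho$ is
a pair $(R,\rho)$, where $R\in{\cal C}$ and $\rho:\Pi\to\SL_2(R)$ is a
representation which reduces to $\orho$. Two deformations over $R$ are
{\em strictly equivalent}, written $\rho\approx\rho'$, if they are conjugate by a
matrix congruent to $1$ modulo $\m_R$. We evaluate $\orho$ on $R[\Pi]$ through
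$R[\Pi]\to k[\Pi]$.

\begin{stmt}{Lemma 2.2.1}
There is a frame $(u,v)$ of $\bT$ with $\orho(u)=U$ and $\orho(v)=V$.
\end{stmt}

\begin{pf}
By (F1), choose $x,y\in\bR[\Pi]$ with $\orho(x)=U$ and $\orho(y)=V$. Since $\bT$
reduces to $\tr\orho$, the elements $1,x,y$ are orthonormal modulo $\m_\bR$ for the
form $\langle a,b\rangle=\frac12\bT(ab)$. Apply the Gram--Schmidt process:
\begin{align*}
x'&:=x-\langle x,1\rangle, & u&:=x'/\sqrt{\langle x',x'\rangle},\\
y'&:=y-\langle y,1\rangle-\langle y,u\rangle u, & v&:=y'/\sqrt{\langle y',y'\rangle}.
\end{align*}
At each step the coefficients subtracted lie in $\m_\bR$ and the radicand lies in
$1+\m_\bR$. By (F2), we may take the square root in $1+\m_\bR$. Then $1,u,v$ are
orthonormal, and $u,v$ have the same images under $\orho$ as $x,y$.
\end{pf}

\begin{stmt}{Theorem 2.2.2}
Let $\brho:=\rho_\bT$ be defined by $(1.2.2)$ with the frame of Lemma $2.2.1$. Then
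$(\bR,\brho)$ is a deformation of $\orho$ with trace $\bT$, and it is universal:
for every deformation $(R,\rho)$ of $\orho$, there is exactly one morphism
$\psi:\bR\to R$ in ${\cal C}$ with $\psi\circ\brho\approx\rho$.
\end{stmt}

\begin{pf}
By Theorem 1.2.3 (1), $\brho$ is a representation into $\SL_2(\bR)$ with trace
$\bT$. Since $\orho(u)=U$ and $\orho(v)=V$, the formula (1.2.2) for $\brho(g)$
reduces to the expansion (1.2.1) of $\orho(g)$. So $\brho$ is a deformation of
$\orho$.

Let $(R,\rho)$ be any deformation. By Theorem 2.1.2, there is exactly one morphism
$\psi:\bR\to R$ with $\psi\circ\bT=\tr\rho$. Then $(\psi(u),\psi(v))$ is a frame of
$\tr\rho$, and its image under $\rho$ reduces to $(U,V)$. Theorem 1.2.3 (2) gives
$$ \rho\approx\rho_{\psi\circ\bT}=\psi\circ\brho. $$
If also $\psi'\circ\brho\approx\rho$, then taking traces gives
$\psi'\circ\bT=\tr\rho$, and so $\psi'=\psi$.
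\end{pf}

Theorems 2.1.2 and 2.2.2 identify both sets below with
${\rm Hom}_{\cal C}(\bR,R)$, compatibly with the trace. So we also recover
[14, Theorem 2.2.1].

\begin{stmt}{Corollary 2.2.3}
For $R\in{\cal C}$, the trace is a bijection from the set of strict equivalence
classes of deformations of $\orho$ over $R$ to the set of deformations of
$\tr\orho$ over $R$.
\end{stmt}

\noindent{\bf Example 2.2.4.} The Riley representations of $2$-bridge knot groups
deformed in [14, \S 4.3] are given on two generators $a,b$ by
$$ \orho(a)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
   \orho(b)=\begin{pmatrix}1&0\\ \beta&1\end{pmatrix}\qquad(\beta\in k^\times). $$
If $c\in\OO$ lifts $\beta^{-1}$, the process of Lemma 2.2.1 can be started from
$x=c(ab-ba)$ and $y=(a-1)+c(b-1)$.

\head{3. Character schemes}

In this section, we identify $\bR$ with a completed local ring of the character
scheme. In Subsection 3.1, we recall the character algebra. In Subsection 3.2, we
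compare it with $\bR$ by a second application of Theorem 1.2.3 (2).

\sub{3.1}{The character algebra} Let $A=A_\OO$ be the commutative $\OO$-algebra
generated by the entries of matrices $\rho^{\rm univ}(g)$ $(g\in\Pi)$, subject to
the relations which make $\rho^{\rm univ}$ a homomorphism $\Pi\to\SL_2(A)$. For a
commutative $\OO$-algebra $S$, a representation $\rho:\Pi\to\SL_2(S)$ is the same
thing as an $\OO$-algebra homomorphism $A\to S$, which we write as
$f\mapsto f(\rho)$.

The {\em character algebra} $B=B_\OO$ is the ring of invariants of $A$ under the
conjugation action of the group scheme $\GL_2$. That is, $B$ consists of the
$f\in A$ such that
$$ f(P^{-1}\rho P)=f(\rho) $$
for all $S$, all $\rho:\Pi\to\SL_2(S)$ and all $P\in\GL_2(S)$. Its spectrum is the
{\em character scheme}, and $B_k$ is the algebra $\mathfrak B(\Pi)$ of [14].

The pseudo-$\SL_2$-representation $\tr\rho^{\rm univ}$ takes values in $B$, and so
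it makes $B$ and $A$ into $C$-algebras. Let $[\orho]$ be the kernel of the
surjection $B\to k$, $f\mapsto f(\orho)$, and let $B^\wedge$ be the $[\orho]$-adic
completion of $B$.

\sub{3.2}{The comparison with the universal deformation ring} The argument is a
simple instance of flat descent. It does not require us to know generators of $B$.

\begin{stmt}{Theorem 3.2.1}
The homomorphism $C\to B$ induces an isomorphism of $\OO$-algebras
$\bR\simeq B^\wedge$.
\end{stmt}

\begin{pf}
Put $S:=A\otimes_C\bR$. The images of $\rho^{\rm univ}$ and $\brho$ over $S$ have
the same trace, because the tensor product is taken over $C$. This trace has a
frame, namely the image of $(u,v)$. By Theorem 1.2.3 (2), the two representations
are conjugate over the localization of $S$ at each maximal ideal. Hence, for
$f\in B$, the equality
$$ f\otimes1=1\otimes f(\brho) $$
holds in each of these localizations, and therefore in $S$. Since $\bR$ is flat
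over $C$ by (F3), the map $B\otimes_C\bR\to S$ is injective. So the same equality
holds in $B\otimes_C\bR$, and the homomorphism
$$ \bR\longrightarrow B\otimes_C\bR,\qquad r\longmapsto1\otimes r $$
is surjective. It is also injective: as $\tr\brho=\bT$, the map $f\mapsto f(\brho)$
is $C$-linear, and $f\otimes r\mapsto f(\brho)r$ is a left inverse.

Tensoring this isomorphism with $C/\m^n$ over $C$, we obtain
$$ C/\m^n\simeq B/\m^nB\qquad(n\ge1). $$
The case $n=1$ shows that $\m B$ is a maximal ideal. It is contained in $[\orho]$,
so $\m B=[\orho]$. Passing to the inverse limit completes the proof.
\end{pf}

\begin{stmt}{Corollary 3.2.2}
There is an isomorphism of $k$-algebras
$$ \bR\otimes_\OO k\simeq B_k^\wedge. $$
If $\OO$ is a $k$-algebra through a section of $\OO\to k$, for example if
$\OO=k[[\hbar]]$, there is an isomorphism of $\OO$-algebras
$$ \bR\simeq B_k^\wedge\,\hat\otimes_k\,\OO. $$
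\end{stmt}

\begin{pf}
Let $\m_0$ be the maximal ideal of $C_k$ given by $\oT$. Theorem 3.2.1, applied
with $k$ in place of $\OO$, identifies $B_k^\wedge$ with the $\m_0$-adic completion
of $C_k$. The presentation of $C_\OO$ shows that $C_\OO/\m_\OO C_\OO=C_k$, so the
first assertion follows from (F3).

In the second case $C_\OO=C_k\otimes_k\OO$, and $\m$ is generated by $\m_0$ and
$\m_\OO$. The ideal generated by $\m_0^n$ and $\m_\OO^n$ lies between $\m^{2n}$
and $\m^n$. Hence
$$ \bR=\varprojlim_n\,(C_k/\m_0^n)\otimes_k(\OO/\m_\OO^n)
   \simeq B_k^\wedge\,\hat\otimes_k\,\OO, $$
as required.
\end{pf}

\begin{flushleft}
{\small
{\bf References}\\
{[1]} M. F. Atiyah, I. G. Macdonald, Introduction to commutative algebra,
Addison-Wesley, 1969.\\
{[2]} J. Bella\"iche, Image of pseudorepresentations and coefficients of modular
forms modulo $p$, arXiv:1505.01216.\\
{[3]} G. Brumfiel, H. Hilden, ${\rm SL}(2)$ representations of finitely presented
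groups, Contemp. Math. {\bf 187}, Amer. Math. Soc., 1995.\\
{[4]} H. Carayol, Formes modulaires et repr\'esentations galoisiennes \`a valeurs
dans un anneau local complet, Contemp. Math. {\bf 165} (1994), 213--237.\\
{[5]} G. Chenevier, The $p$-adic analytic space of pseudocharacters of a profinite
group and pseudorepresentations over arbitrary rings, arXiv:0809.0415.\\
{[6]} B. Church, F. Garc\'ia-Cort\'es, ${\rm SL}_2$-character varieties of
$2$-generated groups and failure of weak integrality, arXiv:2410.23233.\\
{[7]} M. Culler, P. Shalen, Varieties of group representations and splittings of
$3$-manifolds, Ann. of Math. {\bf 117} (1983), 109--146.\\
{[8]} H. Darmon, F. Diamond, R. Taylor, Fermat's last theorem, Current developments
in mathematics, 1995, International Press, 1--154.\\
{[9]} B. de Smit, H. W. Lenstra, Jr., Explicit construction of universal
deformation rings, Modular forms and Fermat's last theorem, Springer, 1997,
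313--326.\\
{[10]} E. Kleinfeld, Y. Segev, A characterization of the quaternions using
commutators, arXiv:2107.09933.\\
{[11]} S. Lang, Algebra, revised third edition, Graduate Texts in Math. {\bf 211},
Springer, 2002.\\
{[12]} J. March\'e, Character varieties in ${\rm SL}_2$ and Kauffman skein
algebras, arXiv:1510.09107.\\
{[13]} B. Mazur, Deforming Galois representations, Galois groups over $\mathbb Q$,
Math. Sci. Res. Inst. Publ. {\bf 16}, Springer, 1989, 385--437.\\
{[14]} M. Morishita, Y. Takakura, Y. Terashima, J. Ueki, On the universal
deformations for ${\rm SL}_2$-representations of knot groups, Tohoku Math. J. (2)
{\bf 69} (2017), 67--84. Theorem numbers refer to arXiv:1409.4226.\\
{[15]} K. Nakamoto, Representation varieties and character varieties, Publ. Res.
Inst. Math. Sci. {\bf 36} (2000), 159--189.\\
{[16]} L. Nyssen, Pseudo-repr\'esentations, Math. Ann. {\bf 306} (1996),
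257--283.\\
{[17]} R. Rouquier, Caract\'erisation des caract\`eres et pseudo-caract\`eres,
J. Algebra {\bf 180} (1996), 571--586.\\
{[18]} K. Saito, Character variety of representations of a finitely generated group
in ${\rm SL}_2$, Topology and Teichm\"uller spaces, World Scientific, 1996,
253--264.\\
{[19]} R. Taylor, Galois representations associated to Siegel modular forms of low
weight, Duke Math. J. {\bf 63} (1991), 281--332.\\
{[20]} A. Wiles, On ordinary $\lambda$-adic representations associated to modular
forms, Invent. Math. {\bf 94} (1988), 529--573.\\
}
\end{flushleft}

\end{document}
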